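\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ewp}{\mathbb{E}_g^{WP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avG}[1]{\left\langle #1\right\rangle_{\Gamma\in L_{g,q}}}

\title{Closed geodesics in homology classes modulo sublattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the primitive closed geodesics of a Weil-Petersson random surface of large genus, sorted by homology class modulo a random sublattice of prime index $q$. Pirani showed that the centered moments of their weighted counts are Gaussian or Poisson, according to the size of $\frac{X}{q\log X}$. We give a short proof which treats the two regimes together. We write the sublattice as the kernel of a random homomorphism and center the contribution of each geodesic separately. A single expansion then gives an exact formula for the large genus limit of every mixed moment. The same formula yields Pirani's result that the variance across classes is asymptotic to $X\log X$ for a typical sublattice.
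\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Prime geodesics modulo a sublattice}
Consider a closed oriented hyperbolic surface $M$ of genus $g\ge2$. We are interested in how its primitive closed geodesics are spread over a finite quotient of $H_1(M,\Z)\cong\Z^{2g}$. Write $l(\gamma)$ for the length of a closed geodesic and $[\gamma]$ for its homology class. For an odd prime $q$, let $L_{g,q}$ denote the set of sublattices of index $q$ in $H_1(M,\Z)$. Given $X>1$, $\Gamma\in L_{g,q}$ and $\alpha\in H_1(M,\Z)/\Gamma$, put
$$
\Theta_M(X)=\sum_{l(\gamma)\le\log X}l(\gamma),\qquad
\Theta_M(X;\Gamma,\alpha)=\sum_{\substack{l(\gamma)\le\log X\\ [\gamma]\in\alpha}}l(\gamma),
$$
where $\gamma$ runs over oriented primitive closed geodesics.

On a fixed surface, $\Theta_M(X)\sim X$ by the Prime Geodesic Theorem, and each class asymptotically receives a fraction $1/q$ of the total; see Phillips and Sarnak \cite{PS87}. The deviation from equidistribution is measured by the centered moments and the unnormalized variance,
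$$
S_M^k(X,\Gamma)=\frac1q\sum_{\alpha}\left(\Theta_M(X;\Gamma,\alpha)-\frac{\Theta_M(X)}{q}\right)^k,\qquad
G_M(X,\Gamma)=qS_M^2(X,\Gamma).
$$
We write $\avG{\,\cdot\,}$ for the uniform average over $L_{g,q}$.

\subsection{Random surfaces of large genus}
Let $\Ewp$ be the expectation for the Weil-Petersson probability measure on the moduli space $\mathcal M_g$, and set
$$
\rho=\frac{X}{q\log X},\qquad \sigma=\sqrt{\frac{X\log X}{q}}=\sqrt\rho\,\log X.
$$
Thus $\rho$ is roughly the number of geodesics per class. We reprove the following three theorems of Pirani \cite{Pir26}. In each of them $q=q(X)$ is an odd prime which tends to infinity with $X$. The first two are the main result of that paper.

\begin{theorem}\label{thm_gauss}
If $\rho\to\infty$, then for every integer $k\ge2$,
$$
\lim_{X\to\infty}\lim_{g\to\infty}\frac{\Ewp\big[\avG{S_M^k(X,\Gamma)}\big]}{\sigma^k}=
\begin{cases}(k-1)!!,&k\text{ even},\\ 0,&k\text{ odd}.\end{cases}
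$$
\end{theorem}

\begin{theorem}\label{thm_poisson}
If $\rho\to\lambda\in(0,\infty)$ and $P$ is a Poisson variable of mean $\lambda$, then for every integer $k\ge2$,
$$
\lim_{X\to\infty}\lim_{g\to\infty}\frac{\Ewp\big[\avG{S_M^k(X,\Gamma)}\big]}{\sigma^k}=
\E\left[\left(\frac{P-\lambda}{\sqrt\lambda}\right)^k\right].
$$
\end{theorem}

The third concerns the variance for a typical lattice, and needs no assumption on $\rho$.

\begin{theorem}\label{thm_typical}
For every $\epsilon>0$,
$$
\lim_{X\to\infty}\lim_{g\to\infty}\Ewp\left[\frac1{|L_{g,q}|}\#\left\{\Gamma\in L_{g,q}:\left|\frac{G_M(X,\Gamma)}{X\log X}-1\right|>\epsilon\right\}\right]=0.
$$
\end{theorem}

Our argument runs as follows. Write $\Gamma=\ker\phi$ for a random nonzero homomorphism $\phi:H_1(M,\Z)\to\F_q$. The classes are then labelled by $\F_q$, so we can hold a class fixed while averaging over the lattice. Its centered count is a sum of one term per unoriented geodesic. As $g\to\infty$, the values of $\phi$ on distinct geodesics become independent and uniform, and each term has mean zero. This gives an exact formula for the limiting moments (Proposition \ref{prop_moments}), from which all three theorems follow. The geometric input, due to Mirzakhani and Petri \cite{MP19}, is the same as in \cite{Pir26}. The recursion in $k$, the linear systems over $\F_q$ and the case analysis of orientations used there are not needed.

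Throwing geodesics independently into classes is the random model of Rudnick \cite[\S6]{Rud26}, and in effect we show that this model is exact in the large genus limit. Section \ref{sec_comparison} discusses this and the other sources of the method.

\section{Preliminaries}

\subsection{Integration over the moduli space}
Let $\cP=\cP(M,X)$ be the finite set of \emph{unoriented} primitive closed geodesics on $M$ of length at most $\log X$. An ordered tuple of distinct elements of $\cP$ is called SNS (simple non-separating) if its members are simple and pairwise disjoint, and their union has connected complement. For an integer $r\ge0$ put
$$
I_r(X)=\int_0^{\log X}l^r\,\frac{\cosh l-1}{l}\,dl.
$$
By l'H\^opital's rule,
\begin{equation}\label{eq_I}
I_r(X)\sim\tfrac12X(\log X)^{r-1},\qquad X\to\infty.
\end{equation}

We quote two facts from \cite{MP19}, in which $X>1$ and $d\ge1$ are fixed. First, for integers $r_1,\ldots,r_d\ge0$,
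\begin{equation}\label{eq_SNS}
\lim_{g\to\infty}\Ewp\Bigg[\sum_{(\eta_1,\ldots,\eta_d)\text{ SNS}}\ \prod_{j=1}^d l(\eta_j)^{r_j}\Bigg]=\prod_{j=1}^d I_{r_j}(X).
\end{equation}
This is Mirzakhani's integration formula combined with the large genus asymptotics of Weil-Petersson volumes \cite[Theorems 2.2 and 2.5, Proposition 3.1]{MP19}. Second, the expected number of \emph{all} ordered $d$-tuples of distinct elements of $\cP$ tends to $I_0(X)^d$ \cite[Propositions 4.2 and 4.5]{MP19}. Subtracting the case $r_1=\cdots=r_d=0$ of \eqref{eq_SNS}, we obtain
\begin{equation}\label{eq_nonSNS}
\lim_{g\to\infty}\Ewp\big[\#\{d\text{-tuples of distinct elements of }\cP\text{ which are not SNS}\}\big]=0.
\end{equation}

\subsection{Sublattices as kernels}
The kernel of a nonzero homomorphism $\phi:H_1(M,\Z)\to\F_q$ has index $q$, and each $\Gamma\in L_{g,q}$ arises from exactly $q-1$ of them. So if $\phi$ is uniform among the $q^{2g}-1$ nonzero homomorphisms, then $\ker\phi$ is uniform in $L_{g,q}$. We write $\E_\phi$ for the average over such $\phi$, and $\E_g=\Ewp\E_\phi$.

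Give each $\eta\in\cP$ an arbitrary orientation, and abbreviate $\phi([\eta])$ to $\phi(\eta)$. For $f:\F_q\to\R$ put $\av f=\frac1q\sum_{x\in\F_q}f(x)$.

\begin{lem}\label{lem_independent}
If $(\eta_1,\ldots,\eta_d)$ is SNS and $f_1,\ldots,f_d:\F_q\to\R$, then
$$
\E_\phi\Bigg[\prod_{j=1}^d f_j(\phi(\eta_j))\Bigg]=\frac{q^{2g}\prod_j\av{f_j}-\prod_jf_j(0)}{q^{2g}-1}.
$$
\end{lem}

\begin{proof}
Since the complement of the tuple is connected, for each $j$ there is a closed curve which crosses $\eta_j$ once and avoids the other $\eta_i$. Intersection with this curve, suitably oriented, is a homomorphism $H_1(M,\Z)\to\Z$ equal to $1$ on $\eta_j$ and to $0$ on the other $\eta_i$. Hence the linear map $\phi\mapsto(\phi(\eta_1),\ldots,\phi(\eta_d))$ from $\operatorname{Hom}(H_1(M,\Z),\F_q)$ to $\F_q^d$ is onto, and its fibers have equal size. The sum of $\prod_jf_j(\phi(\eta_j))$ over all homomorphisms is therefore $q^{2g}\prod_j\av{f_j}$. Now remove the term $\phi=0$.
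\end{proof}

\section{The $k$-th moment in the Gaussian and Poisson regimes}

\subsection{An exact formula}
For $a,x\in\F_q$ define
$$
\xi_a(x)=1_{x=a}+1_{x=-a}-\frac2q,\qquad D_a=\sum_{\eta\in\cP}l(\eta)\,\xi_a(\phi(\eta)).
$$
Note that $|\xi_a|\le2$ and $\av{\xi_a}=0$. The two orientations of $\eta$ are sent by $\phi$ to $\phi(\eta)$ and $-\phi(\eta)$, and together they contribute $2l(\eta)$ to $\Theta_M(X)$. Thus $D_a=\Theta_M(X;\ker\phi,\phi^{-1}(a))-\Theta_M(X)/q$, and
\begin{equation}\label{eq_S}
S_M^k(X,\ker\phi)=\frac1q\sum_{a\in\F_q}D_a^k.
\end{equation}
Let $\Pi_k$ be the set of partitions of $\{1,\ldots,k\}$ into blocks of size at least $2$, and let $|\pi|$ denote the number of blocks of $\pi$.

\begin{prop}\label{prop_moments}
For fixed $X$, $q$ and $a_1,\ldots,a_k\in\F_q$,
$$
\lim_{g\to\infty}\E_g[D_{a_1}\cdots D_{a_k}]=\sum_{\pi\in\Pi_k}\ \prod_{B\in\pi}I_{|B|}(X)\Big\langle\prod_{i\in B}\xi_{a_i}\Big\rangle.
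$$
\end{prop}

\begin{proof}
Expand the product as a sum over $\cP^k$, and group the terms by the partition $\pi=\{B_1,\ldots,B_d\}$ of $\{1,\ldots,k\}$ which records the coordinates that coincide. With $f_j=\prod_{i\in B_j}\xi_{a_i}$, the terms belonging to $\pi$ add up to
$$
\sum_{\substack{\eta_1,\ldots,\eta_d\in\cP\\ \text{distinct}}}\ \prod_{j=1}^d l(\eta_j)^{|B_j|}f_j(\phi(\eta_j)).
$$
Each summand is at most $(2\log X)^k$ in absolute value, so by \eqref{eq_nonSNS} only the SNS tuples affect the limit of the expectation. For these, Lemma \ref{lem_independent} shows that $\E_\phi\big[\prod_jf_j(\phi(\eta_j))\big]$ depends neither on $M\in\mathcal M_g$ nor on the tuple, and tends to $\prod_j\av{f_j}$. By \eqref{eq_SNS}, the contribution of $\pi$ tends to $\prod_jI_{|B_j|}(X)\av{f_j}$. This vanishes if $\pi$ has a block of size $1$, because $\av{\xi_a}=0$.
\end{proof}

\subsection{The two regimes}

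\begin{proof}[Proof of Theorems \ref{thm_gauss} and \ref{thm_poisson}]
By \eqref{eq_S} and Proposition \ref{prop_moments},
\begin{equation}\label{eq_exact}
\lim_{g\to\infty}\Ewp\big[\avG{S_M^k(X,\Gamma)}\big]=\sum_{\pi\in\Pi_k}\Bigg(\prod_{B\in\pi}I_{|B|}(X)\Bigg)\Bigg(\frac1q\sum_{a\in\F_q}\prod_{B\in\pi}\big\langle\xi_a^{|B|}\big\rangle\Bigg).
\end{equation}
The function $\xi_a$ equals $-2/q$ outside $\{a,-a\}$. If $a\ne0$, this set has two points and $\xi_a=1-2/q$ on it. If $a=0$, it has one point and $\xi_a=2-2/q$ there. So for $r\ge2$,
$$
q\av{\xi_a^r}=\begin{cases}2+O_r(1/q),&a\ne0,\\ 2^r+O_r(1/q),&a=0.\end{cases}
$$
Let $\pi\in\Pi_k$ have $d$ blocks. As $a=0$ carries weight only $1/q$, the second factor in \eqref{eq_exact} is $(2/q)^d(1+O_k(1/q))$. By \eqref{eq_I}, the first is asymptotic to $(X/2)^d(\log X)^{k-d}$. Since $q\to\infty$, their product is asymptotic to $\rho^d(\log X)^k=\sigma^k\rho^{d-k/2}$. Hence, as $X\to\infty$,
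\begin{equation}\label{eq_asymptotic}
\lim_{g\to\infty}\frac{\Ewp\big[\avG{S_M^k(X,\Gamma)}\big]}{\sigma^k}=\sum_{\pi\in\Pi_k}(1+o(1))\,\rho^{|\pi|-k/2}.
\end{equation}

Every $\pi\in\Pi_k$ has $|\pi|\le k/2$, with equality exactly for pairings. If $\rho\to\infty$, then \eqref{eq_asymptotic} tends to the number of pairings of $\{1,\ldots,k\}$, which is $(k-1)!!$ for even $k$ and $0$ for odd $k$. This proves Theorem \ref{thm_gauss}.

If $\rho\to\lambda$, then \eqref{eq_asymptotic} tends to $\lambda^{-k/2}\sum_{\pi\in\Pi_k}\lambda^{|\pi|}$. By the exponential formula \cite[Corollary 5.1.6]{Sta99}, the last sum is the coefficient of $t^k/k!$ in
$$
\exp\Bigg(\lambda\sum_{r\ge2}\frac{t^r}{r!}\Bigg)=e^{\lambda(e^t-1-t)}=\E\big[e^{t(P-\lambda)}\big],
$$
namely $\E[(P-\lambda)^k]$. This proves Theorem \ref{thm_poisson}.
\end{proof}

\section{The variance $G_M(X,\Gamma)$ for a typical lattice}

\subsection{The first two moments}
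Write $G=G_M(X,\ker\phi)=\sum_aD_a^2$. The function $\xi_b$ is even and has mean zero, so the definition of $\xi_a$ gives
\begin{equation}\label{eq_kernel}
\sum_{x\in\F_q}\xi_a(x)\xi_b(x)=2\xi_b(a).
\end{equation}
We also have $\xi_a(x)=\xi_x(a)$ and $\sum_a\xi_a(a)=q-1$.

\begin{cor}\label{cor_G}
For fixed $X$ and $q$,
$$
\lim_{g\to\infty}\E_g[G]=2\left(1-\frac1q\right)I_2(X),\qquad
\lim_{g\to\infty}\big(\E_g[G^2]-\E_g[G]^2\big)\le\frac{16}{q}I_2(X)^2+16I_4(X).
$$
\end{cor}

\begin{proof}
Proposition \ref{prop_moments} and \eqref{eq_kernel} give $\E_g[D_a^2]\to I_2(X)\av{\xi_a^2}=\frac2qI_2(X)\xi_a(a)$. Summing over $a$ proves the first claim. Since $\Pi_4$ consists of three pairings and the partition with one block, the proposition also gives
$$
\lim_{g\to\infty}\big(\E_g[D_a^2D_b^2]-\E_g[D_a^2]\,\E_g[D_b^2]\big)=2I_2(X)^2\av{\xi_a\xi_b}^2+I_4(X)\av{\xi_a^2\xi_b^2}.
$$
The second claim follows on summing over $a$ and $b$, because by \eqref{eq_kernel}
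\[
\sum_{a,b}\av{\xi_a\xi_b}^2=\frac4{q^2}\sum_{a,b}\xi_b(a)^2=\frac{8(q-1)}{q^2},\qquad
\sum_{a,b}\av{\xi_a^2\xi_b^2}=\frac1q\sum_x\big(2\xi_x(x)\big)^2\le16.\qedhere
\]
\end{proof}

By \eqref{eq_I}, the limiting mean of $G$ is asymptotic to $(1-1/q)X\log X$, whether or not $q$ grows. This is the analog of the Barban-Davenport-Halberstam theorem in \cite[\S5.1]{Pir26}.

\subsection{Concentration}

\begin{proof}[Proof of Theorem \ref{thm_typical}]
The expectation in the theorem is the probability $p_g(X)$, over $M$ and $\phi$, that $|G/(X\log X)-1|>\epsilon$. By Chebyshev's inequality and Corollary \ref{cor_G},
$$
\epsilon^2\limsup_{g\to\infty}p_g(X)\le\left(\frac{2(1-1/q)I_2(X)}{X\log X}-1\right)^2+\frac{16I_2(X)^2/q+16I_4(X)}{(X\log X)^2}.
$$
As $X\to\infty$ the right side tends to $0$, by \eqref{eq_I} and because $q\to\infty$.

It remains only to check that $\lim_{g\to\infty}p_g(X)$ exists for fixed $X$ and $q$. By \cite[Theorem 4.1]{MP19}, the lengths of the elements of $\cP$ converge in distribution to a Poisson process $\{l_i\}$ on $[0,\log X]$ of intensity $(\cosh l-1)\,dl/l$. In particular $|\cP|$ is tight, so by \eqref{eq_nonSNS} the whole of $\cP$ is SNS (or empty) with probability tending to $1$. For such $M$, the proof of Lemma \ref{lem_independent} shows that the law of $(\phi(\eta))_{\eta\in\cP}$ is within $q^{-2g}$ of uniform in total variation. Hence $G$ converges in distribution to $\sum_a\big(\sum_il_i\xi_a(x_i)\big)^2$, with independent uniform labels $x_i\in\F_q$. Given the number of points and their labels, this is a quadratic form in variables having a joint density, so it has no atom other than possibly $0$. The boundary of $\{t\ge0:|t-1|>\epsilon\}$ in $[0,\infty)$ is finite and does not contain $0$. Therefore $p_g(X)$ converges.
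\end{proof}

\section{Comparison with earlier work}\label{sec_comparison}

\subsection{The original proof}
Pirani \cite{Pir26} sums over the classes first, which produces the condition $[\gamma_1]\equiv\cdots\equiv[\gamma_k]\pmod\Gamma$ on oriented geodesics. The probability of this condition is expressed by counting linear relations among the differences $[\gamma_i]-[\gamma_k]$, and the centering is carried out by an induction on $k$. Each set partition and each choice of $k$ orientations then gives a linear system over $\F_q$, whose solutions with nonzero coordinates have to be counted. Theorem \ref{thm_typical} takes two further case analyses of quadruples of geodesics.

We retain from \cite{Pir26} the reduction to SNS tuples, their independence in homology, and the grouping by set partitions. The difference is that we sum over the classes last. The average over the lattice then factors over the geodesics, and the function $\xi_a$ takes care of both the centering and the orientations.

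\subsection{Random models for geodesics}
Rudnick \cite[\S6]{Rud26} models unoriented geodesics by weighted balls, whose two orientations land in opposite boxes chosen uniformly and independently. He computes the mean of $G$ in this model by fixing a box and treating the zero box separately, as we do. Pirani \cite[\S6.1]{Pir26} remarks that the model also accounts for the results there, but does not derive them from it. Our variables $l(\eta)\xi_a(\phi(\eta))$ are the centered versions of Rudnick's, and the right side of Proposition \ref{prop_moments} is the classical moment formula for sums over a marked Poisson process.

Averaging over a random character of homology together with a random surface appears in the work of Marklof and Monk \cite{MM24} on twisted Laplacians. Rudnick and Wigman \cite{RW23}, and later Leung \cite{Leu26b}, deduce central limit theorems from the Mirzakhani-Petri process for statistics which depend only on the lengths.

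\subsection{Primes}
Centering each term before expanding a moment is a familiar device for primes: Montgomery and Soundararajan \cite{MS04} work with $\Lambda(n)-1$ in their study of short intervals. For primes in arithmetic progressions, Leung \cite{Leu26a} obtains a transition between Poisson and Gaussian moments, assuming a Hardy-Littlewood conjecture. For geodesics the role of that conjecture is played by Lemma \ref{lem_independent} together with \eqref{eq_SNS} and \eqref{eq_nonSNS}. A fuller account of the analogy is given in \cite[\S6]{Pir26}.

\end{document}
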